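# A short proof of the Lin–Zhang theorem on Liouville systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lin and Zhang's a priori estimate, degree formula and existence theorem for Liouville systems on closed surfaces. Their hypotheses make the coupling matrix conditionally negative definite, and this property drives the whole argument. We use no theory of entire solutions and no estimate of bubble profiles. The proof covers a larger class of matrices.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemann surface of area $1$ and Euler characteristic $\chi$. Let $h_1,\dots,h_n\in C^1(M)$ be positive, let $A=(a_{ij})$ be a real $n\times n$ matrix, and let $0\ne\rho\in[0,\infty)^n$. We study
$$
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\right)=0,\qquad \int_M u_i=0,\qquad 1\le i\le n. \tag{1}
$$
For $\sigma\in[0,\infty)^n$ write $|\sigma|=\sum_i\sigma_i$. Put
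$$
\kappa=\frac{\rho\cdot A\rho}{8\pi|\rho|},
$$
and call $\rho$ *critical* if $\kappa$ is a positive integer. Lin and Zhang [11] assume:

- **(H1)** $A$ is symmetric, irreducible and invertible, with nonnegative entries.
- **(H2)** $A^{-1}$ has nonpositive diagonal entries, nonnegative off-diagonal entries and nonnegative row sums.

We call $A$ **admissible** if it is symmetric, has nonnegative entries, and
$$
\sum_i x_i=0\quad\Longrightarrow\quad x\cdot Ax\le0,\ \text{ with equality only if } Ax=0 .
$$

**Theorem 1.** *Suppose that $A$ satisfies (H1) and (H2) or, more generally, that $A$ is admissible.*

*(a) The solutions of (1) are uniformly bounded when $\rho$ ranges over a compact set of noncritical parameters.*

*(b) If $\rho$ is noncritical and $N=\lfloor\kappa\rfloor$, the Leray–Schauder degree of (1) is*
$$
\frac{(1-\chi)(2-\chi)\cdots(N-\chi)}{N!}, \tag{2}
$$
*read as $1$ when $N=0$.*

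*(c) If $M$ has positive genus, then (1) has a solution for every noncritical $\rho$.*

### Previous results

For a single equation, the a priori estimate is due to Li [9], building on Brezis–Merle [1] and Li–Shafrir. Formula (2) for a single equation is due to Chen and Lin [2], and Malchiodi [12] gave a variational proof.

Under (H1) and (H2), Theorem 1 is due to Lin and Zhang [11, Theorems 1.1–1.3]; part (c) is their Main Theorem. Their proof uses the description of entire solutions in [3, 10] and the profile estimate of [10]. It then develops pointwise estimates for partial blow-up, compares different bubbles by a case analysis, and finishes by quoting [2]. Gu and Zhang [6] extend this scheme to singular sources, and Gu [5] treats nonsymmetric $2\times2$ systems. I know of no earlier proof simpler than that of [11].

### What is new

Sections 2–4 replace Sections 2–5 of [11], together with everything imported there from [3, 10]. There are three main points.

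1. (H1) and (H2) imply admissibility. The facts needed about local masses then follow from linear algebra.
2. Evaluating Green's formula at one point of each bubble, to leading order, gives an inequality between any two local masses. Admissibility gives the opposite inequality. Full blow-up, partial blow-up and vanishing $\rho_i$ are treated together.
3. The segment from $A$ to a constant matrix stays admissible, so one linear homotopy reduces the system to a single equation.

The class of matrices is also larger. For example, $\begin{pmatrix}3&2\\2&0\end{pmatrix}$ is admissible but violates (H2).

A reader who accepts the scalar formula of [2], as [11] does, can stop after Section 4. For completeness, Section 5 derives that formula from our Proposition 4, so no result on Liouville equations needs to be assumed. The Dirichlet problem, a separate theorem in [11], is not discussed.

### Standard tools

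A *logarithmic kernel* is a symmetric function $K(x,y)$, smooth off the diagonal, such that $K(x,y)+\log|x-y|$ is smooth in every isothermal chart. It satisfies
$$
|K(x,y)+\log d(x,y)|\le C,\qquad |\nabla_xK(x,y)|\le C/d(x,y).
$$
The operator $Kf(x)=\int K(x,y)f(y)\,dV(y)$ maps $L^2$ compactly into $C^0$, and maps $L^\infty$ into $C^1$. The Green function $G$, normalized by $-\Delta_xG=2\pi(\delta_y-1)$ and $\int G(\cdot,y)=0$, is a logarithmic kernel.

We write $\operatorname{ind}(T,W)=\deg(I-T,W,0)$ when $T$ is completely continuous and its fixed points in the open set $W$ form a compact set. We omit $W$ when it is the whole space. We use the additivity, homotopy, product and commutativity properties of this index [4]. Commutativity says that $\operatorname{ind}(QP)=\operatorname{ind}(PQ)$. Likewise, the index is unchanged when $T$ is restricted to a closed subspace containing its range.

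## 2. Linear algebra

Let $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are componentwise.

**Lemma 2.** *(H1) and (H2) imply that $A$ is admissible.*

*Proof.* By the Perron–Frobenius theorem, the largest eigenvalue $\alpha>0$ of $A$ is simple and has a positive eigenvector. For large $s$, the matrix $A^{-1}+sI$ has nonnegative entries and the same positive eigenvector. Hence $1/\alpha$ is the largest eigenvalue of $A^{-1}$. So $A$ has no eigenvalue in $(0,\alpha)$, and the form $x\cdot Ax$ has signature $(1,n-1)$.

The vector $\xi=A^{-1}\mathbf 1$ is nonnegative and nonzero, so $\xi\cdot A\xi=|\xi|>0$. The form is therefore negative definite on $\{x:x\cdot A\xi=0\}=\{x:\sum_i x_i=0\}$. ∎

Put $\Sigma(A)=\{\sigma\ge0:\ \sigma\neq0,\ \sigma\cdot A\sigma=4|\sigma|\}$.

**Lemma 3.** *Let $A$ be admissible and $\sigma,\tau\in\Sigma(A)$. Then:*

*(a) $\sigma\cdot A\tau\ge2|\sigma|+2|\tau|$;*

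*(b) $(A\sigma)_i>2$ for every $i$;*

*(c) if $\tau\le\sigma$, then $\tau=\sigma$.*

*Proof.* (a) The entries of $x=|\tau|\sigma-|\sigma|\tau$ sum to zero, so
$$
0\ge x\cdot Ax=2|\sigma||\tau|\,\big(2|\sigma|+2|\tau|-\sigma\cdot A\tau\big).
$$

(b) The entries of $x=\sigma-|\sigma|e_i$ sum to zero, so
$$
0\ge x\cdot Ax=2|\sigma|\big(2-(A\sigma)_i\big)+|\sigma|^2a_{ii}.
$$
If $(A\sigma)_i\le2$, this forces $(A\sigma)_i=2$, $a_{ii}=0$ and $x\cdot Ax=0$. But then $(Ax)_i=2\neq0$, contradicting admissibility.

(c) As in [11], subtract the two defining equations:
$$
(\sigma-\tau)\cdot(A\sigma+A\tau-4\,\mathbf 1)=0.
$$
The first factor is nonnegative, and every entry of the second is positive by (b). ∎

## 3. Concentration

Consider a sequence of solutions $f\in L^2(M,\mathbb R^n)$ of
$$
f_i=\lambda_ih_ie^{u_i},\qquad u=A(Kf). \tag{3}
$$
All the data may vary along the sequence. We suppress the index and pass to subsequences freely. Constants do not depend on the index. Assume:

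- The matrices $A$ are admissible and converge to an admissible $A_*$.
- The kernels $K$ are logarithmic, with $K-G$ bounded in $C^1(M\times M)$.
- The numbers $\lambda_i\ge0$ are bounded, and the functions $h_i\ge0$ are bounded in $C^1(M)$.
- The measures $f\,dV$ converge weakly to a finite vector measure $\mu$. Near each atom of $\mu$, the $h_i$ are bounded below by a positive constant.

Section 4 needs only the case $K=G$, $h_i\ge c>0$. Let $S$ be the set of atoms of $\mu$, and put $\sigma^p=\mu(\{p\})$.

**Proposition 4.** *The set $S$ is finite, and $u$ is uniformly bounded on compact subsets of $M\setminus S$. If $S\ne\emptyset$, then $\lambda_i\to0$ for all $i$, $\mu=\sum_{p\in S}\sigma^p\delta_p$, and*
$$
\sigma^p\cdot A_*\sigma^q=2|\sigma^p|+2|\sigma^q|\qquad\text{for all }p,q\in S. \tag{4}
$$

*Proof.* By (3) and the mapping properties of $K$, both $u$ and $f$ are $C^1$. Put $F=\sum_if_i$. Since $\int F\le C$ and $K\ge-C$, we have $u_i\ge-C$. All discs below are taken in isothermal charts.

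**Step 1. Bounds away from the atoms.** This is the Brezis–Merle argument [1]. Let $a>0$ bound the entries of $A$, and let $p\notin S$. For small $r$, eventually $2a\int_{B_{2r}(p)}F\le1$. Choose a probability measure $\nu\ge2aF\,dV$ on $B_{2r}(p)$. For $x\in B_r(p)$,
$$
2u_i(x)\le C+\int\log\frac1{|x-y|}\,d\nu(y),\qquad\text{so}\qquad e^{2u_i(x)}\le C\int\frac{d\nu(y)}{|x-y|}
$$
by Jensen's inequality. Integrating in $x$ bounds $F$ in $L^2(B_r(p))$. By (3) and the Cauchy–Schwarz inequality, $u$ is bounded on $B_{r/2}(p)$.

**Step 2. The Pohozaev identity.** We use the symmetrization method, as in Ohtsuka–Suzuki [14]. For a smooth vector field $X$, put
$$
K_X(x,y)=X(x)\cdot\nabla_xK(x,y)+X(y)\cdot\nabla_yK(x,y).
$$
This function is bounded, because in a chart the logarithm contributes
$$
-\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
$$
Expand $\sum_i\int\operatorname{div}(f_iX)=0$ using (3). The symmetry of $A$ and $K$ gives
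$$
\int F\operatorname{div}X+\sum_i\int\lambda_ie^{u_i}X\cdot\nabla h_i+\frac12\iint K_X(x,y)\,f(x)\cdot Af(y)=0. \tag{5}
$$

Let $p\in S$. Take discs $B_r\subset B_s$ centered at a point $z$ near $p$, with $4r\le s$ and $s$ small. Choose $X$ supported in $B_{2r}$, with $X=x-z$ on $B_r$, $|X|\le2r$ and $|DX|\le C$. Then:

- $\operatorname{div}X$ is $2+O(r)$ on $B_r$ and $O(1)$ on $B_{2r}$;
- the middle term of (5) is $O(r)$, since $h_i\ge c$ near $p$;
- $K_X$ is $-1+O(r)$ on $B_r\times B_r$, is $O(r/s)$ if either point lies outside $B_s$, and is $O(1)$ everywhere.

So, with $\beta=\int_{B_r}f$, identity (5) gives
$$
\big|\,\beta\cdot A\beta-4|\beta|\,\big|\le C\left(\int_{B_s\setminus B_r}F+\frac rs\right). \tag{6}
$$
Take $z=p$ and radii whose circles are $\mu$-null. Pass to the limit in the sequence, then let $r\to0$, and then let $s\to0$. This gives $\sigma^p\in\Sigma(A_*)$. In particular $|\sigma^p|\ge4/a$, so $S$ is finite.

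**Step 3. The highest peak carries the whole atom.** Fix $p\in S$. Let $x_p$ maximize $F$ on a small closed disc about $p$ containing no other atom, and write
$$
F(x_p)=\ell^{-2}=e^{2L_p}.
$$
Then $L_p\to\infty$ because $p$ is an atom, and $x_p\to p$ by Step 1. For $x$ near $p$, splitting the integral at $d(x,y)=\ell$ gives
$$
|\nabla u(x)|\le C\int\frac{F(y)}{d(x,y)}\,dV(y)\le \frac C\ell .
$$
Hence, for each fixed $R$, eventually
$$
C_R^{-1}f_i(x_p)\le f_i\le C_Rf_i(x_p)\quad\text{on }B_{R\ell}(x_p). \tag{7}
$$
Along a diagonal subsequence, $\tau^R=\lim\int_{B_{R\ell}(x_p)}f$ exists for every integer $R\ge1$. These vectors increase to some $\tau\le\sigma^p$, and $\tau\ne0$ by (7).

Apply (6) with $z=x_p$, $r=R\ell$ and $s=R^2\ell$, where $R\ge4$. In the limit,
$$
\big|\,\tau^R\cdot A_*\tau^R-4|\tau^R|\,\big|\le C\big(|\tau^{R^2}|-|\tau^R|+1/R\big).
$$
Letting $R\to\infty$ gives $\tau\in\Sigma(A_*)$. By Lemma 3(c), $\tau=\sigma^p$.

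**Step 4. Green's formula at the peak.** We claim that $Kf(x_p)/L_p\to\sigma^p$. Fix a large $R$ and a small $r$, and split the integral into three parts.

- On $B_{R\ell}(x_p)$ we have $F\le\ell^{-2}$ and $K(x_p,y)=L_p-\log(|y-x_p|/\ell)+O(1)$. This part is $(\tau^R+o(1))L_p$.
- On $B_r(p)\setminus B_{R\ell}(x_p)$ we have $|K(x_p,y)|\le L_p+C$. The mass of $F$ there is at most $|\mu(\overline{B_r(p)})|-|\tau^R|+o(1)$.
- The rest of $M$ contributes $O_r(1)$.

Since $\tau=\sigma^p$, letting $R\to\infty$ and $r\to0$ proves the claim. Thus $u(x_p)=(A_*\sigma^p+o(1))L_p$.

For every $i$ we have $f_i(x_p)\le e^{2L_p}$. If $\sigma_i^p>0$, then $\tau_i^R>0$ for some $R$, so (7) also gives $f_i(x_p)\ge ce^{2L_p}$. Taking logarithms in (3), with $\log0=-\infty$, we obtain
$$
-\log\lambda_i\ \ge\ \big((A_*\sigma^p)_i-2+o(1)\big)L_p,\qquad\text{with equality if }\sigma_i^p>0. \tag{8}
$$
By Lemma 3(b), $\lambda_i\to0$ for all $i$. By Step 1, $f\to0$ locally uniformly off $S$. So $\mu=\sum_p\sigma^p\delta_p$.

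**Step 5. Comparing two atoms.** The left side of (8) does not depend on $p$. Hence, for $p,q\in S$ and every $i$ with $\sigma_i^p>0$,
$$
\big((A_*\sigma^q)_i-2\big)L_q\le\big((A_*\sigma^p)_i-2\big)L_p+o(L_p+L_q).
$$
Multiply by $\sigma_i^p$, sum over $i$, and use $\sigma^p\cdot A_*\sigma^p=4|\sigma^p|$:
$$
(\sigma^p\cdot A_*\sigma^q)\,L_q\le\big(2|\sigma^p|+o(1)\big)(L_p+L_q).
$$
Add the same inequality with $p$ and $q$ exchanged, and divide by $L_p+L_q$. The result is
$$
\sigma^p\cdot A_*\sigma^q\le2|\sigma^p|+2|\sigma^q|.
$$
Lemma 3(a) is the reverse inequality. This proves (4). ∎

## 4. Proof of Theorem 1

By Lemma 2 we may assume that $A$ is admissible. Put
$$
f_i(u)=\lambda_ih_ie^{u_i},\qquad \lambda_i=\frac{\rho_i}{2\pi\int h_ie^{u_i}}.
$$
Then (1) reads $u=T(u)$, where $T(u)=A\,Gf(u)$. By the Moser–Trudinger inequality, $T$ is completely continuous on the space of mean-zero $H^1$ vector functions. The degree of (1) is by definition $\operatorname{ind}T$.

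**(a)** We prove a little more. Let $(A,h,\rho)$ range over a compact set of data, with $A$ admissible, the $h_i\in C^1$ positive, and $\rho$ noncritical for $A$. Suppose that a sequence of solutions has $\|u\|_\infty\to\infty$. We may assume that the data converge, with $A\to A_*$ and $\rho\to\rho_*$, and that $f\,dV$ converges weakly.

By Jensen's inequality $\int h_ie^{u_i}\ge\min h_i$, so the $\lambda_i$ are bounded. Proposition 4 now gives $S\ne\emptyset$ and $\rho_*=2\pi\sum_p\sigma^p$. Summing (4) over all $p,q\in S$ yields
$$
\rho_*\cdot A_*\rho_*=8\pi\,(\#S)\,|\rho_*|.
$$
So $\rho_*$ is critical for $A_*$, a contradiction. The solutions are therefore bounded in $L^\infty$, and hence in $H^1$.

**(b)** Let $J$ be the matrix with all entries $1$, let $c=8\pi(N+\frac12)/|\rho|$, and fix any positive $h\in C^1(M)$. Keeping $\rho$ fixed, deform the data by
$$
A_s=(1-s)A+scJ,\qquad h_{i,s}=(1-s)h_i+sh,\qquad 0\le s\le1.
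$$
If $\sum_i x_i=0$, then $A_sx=(1-s)Ax$. So every $A_s$ is admissible. The corresponding value of $\kappa$ is $(1-s)\kappa+s(N+\frac12)$, which is never a positive integer. By the bound just proved, the degree does not depend on $s$.

At $s=1$ we have $T=QP$, where $P(u)=c\sum_if_i(u)\in L^2(M)$ and $Q(f)=(Gf,\dots,Gf)$. By commutativity, the degree is
$$
d_N:=\operatorname{ind}(PQ),\qquad PQ(f)=(4N+2)\frac{he^{Gf}}{\int he^{Gf}}. \tag{9}
$$
In particular, $d_N$ does not depend on $h$. Taking $n=1$ and $A=1$ shows that $d_N$ is the degree of the scalar equation
$$
\Delta_g u+\rho\left(\frac{he^u}{\int he^u}-1\right)=0,\qquad 8\pi N<\rho<8\pi(N+1).
$$
This degree equals (2), by Chen–Lin [2, Theorem 1.2] or by Section 5.

**(c)** If $M$ has positive genus, then $\chi\le0$. So (2) is positive, and (1) has a solution. ∎

## 5. Complement: the scalar formula

We prove that $d_N$ equals (2). We express the jumps $d_k-d_{k-1}$ through an equation with a small fixed coefficient, and factor their generating series into local contributions. A scheme of this kind is used by Hu, Wang and Zhang [8] for Toda systems, and I claim no priority for it.

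For $n=1$ and $A=1$, Proposition 4 gives the following alternative along a subsequence:

> (∗) Either $u$ and $f$ are uniformly bounded, or $\lambda\to0$ and $\mu=4\sum_{p\in S}\delta_p$ with $S\ne\emptyset$.

Fix $N\ge1$. Throughout, $0\le k\le N$ and $d_{-1}=0$.

### 5.1. Removing the normalization

Fix a positive $h\in C^1(M)$. For $m=4k+2$, consider
$$
\Psi_\theta(f)=\frac{he^{Gf}}{\max\{\theta,\ m^{-1}\int he^{Gf}\}},\qquad0\le\theta\le1/\varepsilon .
$$
A fixed point solves $f=\lambda he^{Gf}$ with $\int f\le m$ and $\lambda\le m/\min h$. Moreover, either $\int f=m$ or $\lambda\ge\varepsilon$. Each possibility excludes the second case of (∗). So the fixed points are bounded, and $\operatorname{ind}\Psi_{1/\varepsilon}=\operatorname{ind}\Psi_0=d_k$.

Solutions of mass $m$ are fixed points of $\Psi_0$. They are therefore bounded, and have $\lambda\ge c>0$. For $\varepsilon<c$, it follows that the fixed points of $\Psi_{1/\varepsilon}$ are exactly those of $f\mapsto\varepsilon he^{Gf}$ with mass less than $m$. The two maps agree near these points, and the second has no fixed point of mass $m$. By additivity, for small $\varepsilon$,
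$$
d_k-d_{k-1}=\operatorname{ind}\Big(f\mapsto\varepsilon he^{Gf},\ \big\{\,|{\textstyle\int} f-4k|<2\,\big\}\Big). \tag{10}
$$

### 5.2. Localization

Let $\phi$ be a Morse function on $M$. We arrange that its critical points $p$ are the centers of disjoint isothermal discs $D_p=\{|x|\le3\}$, on which $\phi-\phi(p)$ equals
$$
q_0=|x|^2,\qquad q_1=x_1^2-x_2^2,\qquad\text{or}\qquad q_2=-|x|^2 .
$$
To do so, apply the Morse lemma and multiply $\phi$ by a large constant. Then compose $\phi$ with a diffeomorphism carrying isothermal charts to the Morse charts, which exists by the disc theorem [7, Chapter 8, §3].

A conformal change of metric that keeps $f\,dV$ and the kernel $G$ fixed only multiplies $h$ in (10) by a positive function. Section 3 still applies, since it uses only that $G$ is logarithmic. As $h$ is arbitrary, we may therefore assume that $g$ is Euclidean on each $D_p$ and that $h=e^{t\phi}$, with $t\ge1$ to be chosen.

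Let $U\subset U'$ be the unions of the open discs of radii $1$ and $2$ in these charts. Let $\eta_p=(9-|x|^2)^2$ on $D_p$, extended by zero to a $C^1$ function. Choose a logarithmic kernel $K_1$ equal to $-\log|x-y|$ on each $D_p\times D_p$, and to $0$ on $D_p\times D_{p'}$ for $p\ne p'$. Consider
$$
f=\varepsilon\, b\,e^{t\phi+Kf}, \tag{11}
$$
where $(K,b)$ is either one of the *local pairs* $(K_1,\eta_p)$ or a point on the *path*
$$
\Big((1-s)G+sK_1,\ \ 1-s+s\sum_p\eta_p\Big),\qquad0\le s\le1 .
$$

**Lemma 5.** *Fix a sufficiently large $t$. Consider a sequence of solutions of (11) with $\varepsilon\to0$, $\int f\le4N+2$ and $\|f\|_{L^2(M\setminus U)}\le1$. Along a subsequence, $\int f$ tends to a multiple of $4$, and $f\to0$ uniformly on $M\setminus U$. For the pair $(G,1)$, the $L^2$ bound need not be assumed.*

*Proof.* The $L^2$ bound confines the atoms to $\overline U$. On each disc of $U'$, either $b\ge1$ or $b\equiv0$. So Proposition 4 applies. For $b=1$ it applies without the $L^2$ bound. By (∗), it remains to show that every atom $z$ lies in $U$.

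Use (5) with $X=\nabla\phi$. Since $|\nabla b|\le Cb$ on $U'$,
$$
t\int|\nabla\phi|^2f\le C+C\varepsilon\int_{M\setminus U'}|\nabla b|\,e^{t\phi+Kf},
$$
with $C$ independent of $t$. The last term vanishes if $b=1$. Otherwise it tends to $0$, because $Kf$ is bounded on $M\setminus U'$. Hence $4t|\nabla\phi(z)|^2\le C$, which forces $z\in U$ when $t$ is large. ∎

Put
$$
W_k=\big\{f:\ |{\textstyle\int} f-4k|<2,\ \ \|f\|_{L^2(M\setminus U)}<1\big\}.
$$
By Lemma 5, equation (11) has no solution on $\partial W_k$ for small $\varepsilon$. By (∗), its solutions in $\overline{W_k}$ are bounded when $\varepsilon$ stays in a compact subset of $(0,\infty)$. So its index on $W_k$ is defined, is independent of small $\varepsilon$, and is constant along the path. At $s=0$ this index is $d_k-d_{k-1}$, by (10) and the last sentence of Lemma 5.

For a local pair, restriction to $L^2(D_p)$ gives the map
$$
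f\longmapsto\varepsilon e^{t\phi(p)}(9-|x|^2)^2\exp\Big(tq_j(x)-\int_{|y|\le3}\log|x-y|\,f(y)\,dy\Big).
$$
The constant $e^{t\phi(p)}$ can be absorbed into $\varepsilon$. So, for our fixed $t$, the index on $W_k$ depends only on $j$ and $k$. Call it $\gamma_j(k)$, and put $E_j=\sum_{k=0}^N\gamma_j(k)\zeta^k$.

At $s=1$, the map in (11) takes values in $\bigoplus_pL^2(D_p)$, where it is the product of the local maps. Apply Lemma 5 to each factor. For small $\varepsilon$, the fixed points in $W_k$ are exactly the tuples of local fixed points $f_p\in W_{k_p}$ with $\sum_pk_p=k$. Additivity and the product property give
$$
\sum_{k=0}^N(d_k-d_{k-1})\zeta^k=E_0^{c_0}E_1^{c_1}E_2^{c_2}\qquad\text{in }\mathbb Z[\zeta]/(\zeta^{N+1}), \tag{12}
$$
where $c_j$ is the number of critical points of $\phi$ of index $j$.

### 5.3. The local factors

By (∗), no atom can form in $W_0$, where the mass is below $2$. We may therefore deform $\varepsilon$ to $0$, which gives $\gamma_j(0)=1$. So each $E_j$ is invertible.

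One can add to $\phi$ a pair of critical points of indices $0,1$, or a pair of indices $1,2$ [13, Lemma 8.2]. Choose $t$ large enough for all three Morse functions. The left side of (12) is the same for each, so
$$
E_0E_1=E_1E_2=1 .
$$
The right side of (12) is therefore $E_2^{\,c_0-c_1+c_2}=E_2^{\,\chi}$.

To find $E_2$, take any solution of the local problem at a maximum $p$, with any $\varepsilon>0$, and put $\beta=\int f$. Identity (5), with $X=x$ on $D_p$, reads
$$
\int_{D_p}\left(2t|x|^2+\frac{4|x|^2}{9-|x|^2}\right)f=2\beta-\frac{\beta^2}2\le2 .
$$
Thus $\beta\le4$, and $\gamma_2(k)=0$ for $k\ge2$. The weight on the left tends to infinity at $\partial D_p$. So no atom can form on $\partial D_p$, and (∗) applies to every sequence of solutions with bounded $\varepsilon$. An atom $z$ satisfies $8t|z|^2\le2$, and hence lies in $U$.

Consequently the total index of this local problem is defined and independent of $\varepsilon>0$. For small $\varepsilon$, all solutions lie in $W_0\cup W_1$, so the total index is $\gamma_2(0)+\gamma_2(1)$. For large $\varepsilon$ there is no solution, because $K_1f\ge-4\log6$ on $D_p$ gives $4\ge\beta\ge c\varepsilon$. Hence $\gamma_2(1)=-1$ and $E_2=1-\zeta$.

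Dividing (12) by $1-\zeta$ shows that $d_k$ is the coefficient of $\zeta^k$ in $(1-\zeta)^{\chi-1}$. This is formula (2). ∎
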